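\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=80pt]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}\newcommand{\bS}{\mathbb S}\newcommand{\bT}{\mathbb T}
\newcommand{\bK}{\mathbf K}\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
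\newcommand{\KU}{\mathrm{KU}}\newcommand{\KK}{\mathrm{KK}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sq}{\mathrm{Sq}}\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}

\title{A stable homotopy type for Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to each non-wandering Smale space a spectrum whose integral homology is Putnam's stable homology, and whose complex $K$-homology is the $K$-theory of the C$^*$-algebra of the unstable equivalence relation.
This gives a spectral sequence between the two invariants, with no disconnectedness assumption.
They become isomorphic after inverting a finite set of primes which depends only on the dimensions of the stable and unstable sets.
Substitution tilings show that this set is optimal up to one prime, and that arbitrarily long differentials occur.
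\end{abstract}

\subjclass[2020]{46L85; 19K35, 37D99, 55P42}
\keywords{Smale space, étale groupoid, $K$-theory, homology, spectrum, HK conjecture.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Smale space $(X,\phi)$ has two principal algebraic invariants: the homology groups $H^s_\bullet(X,\phi)$ defined by Putnam \cite{Put14}, and the $K$-groups of the C$^*$-algebra of the unstable equivalence relation $R^u(X,\phi)$.
Putnam asked for a spectral sequence connecting them \cite[Question 8.4.1]{Put14}.

Proietti and Yamashita constructed one when the stable sets are totally disconnected \cite{PY2}, and later when the unstable sets are \cite{PY3}.
In the first case the groupoid has an ample model, and their Chern character \cite{PY25} shows that the two invariants agree rationally.
These hypotheses exclude, for instance, all Anosov diffeomorphisms.
For general Smale spaces, it is proved in \cite{PY3} that $H^s_\bullet$ is a groupoid homology and that the $K$-groups have finite rank, but the comparison is left open.

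We answer Putnam's question for all non-wandering Smale spaces, and bound the primes at which the two invariants can differ.
Let $d_s$ and $d_u$ be the maximal covering dimensions of the local stable and unstable sets, and for $w\ge0$ put
\[
R_w=\Z[\,1/\ell \mid \ell \text{ prime},\ 2\ell-2\le w\,].
\]

\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:A}
Let $(X,\phi)$ be a non-wandering Smale space.
\begin{enumerate}
\item There is a convergent spectral sequence
\[
E^2_{pq}=E^3_{pq}=H^s_p(X,\phi)\otimes K_q(\bC)\Rightarrow K_{p+q}(C^*(R^u(X,\phi))).
\]
It is concentrated in the columns $-d_s\le p\le d_u$, and its differentials are torsion.
\item For $R=R_{d_s+d_u}$ and $i=0,1$, there is an isomorphism
\[
K_i(C^*(R^u(X,\phi)))\otimes R\simeq\bigoplus_{k\in\Z}H^s_{i+2k}(X,\phi)\otimes R .
\]
\item Each group $K_i(C^*(R^u(X,\phi)))$ is the direct sum of a finite group and a stationary inductive limit $\varinjlim(\Z^n,A)$, for some integer matrix $A$.
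\end{enumerate}
\end{theoremA}

The sequence in (1) is the Atiyah--Hirzebruch spectral sequence of a spectrum, which we construct for étale groupoids that need not be ample.

\begin{theoremA}[Proposition \ref{prop:homology} and Theorem \ref{thm:assembly}]\label{thm:B}
Let $G$ be a second countable, locally compact, Hausdorff, étale groupoid with finite dimensional base and torsion-free stabilizers.
There is a bounded below spectrum $\bS(G)$ such that
\[
H_\bullet(\bS(G))\simeq H_\bullet(G,\Z),\qquad \KU_\bullet(\bS(G))\simeq K^{\mathrm{top}}_\bullet(G).
\]
\end{theoremA}

Our last result shows that Theorem \ref{thm:A} leaves little room for improvement, even in the setting of \cite{PY2}.

\begin{theoremA}[Propositions \ref{prop:extension} and \ref{prop:differential}]\label{thm:C}
For every prime $\ell$ there are mixing Smale spaces with $d_s=0$ of each of the following kinds.
\begin{enumerate}
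\item $d_u=2\ell$, the torsion of $H^s_\bullet$ is annihilated by $\ell$, and $K_0(C^*(R^u))$ has an element of order $\ell^2$.
\item $d_u=2\ell+2$, the group $H^s_0$ has an element of order $\ell$, and $K_\bullet(C^*(R^u))$ is torsion-free.
Here the spectral sequence has a nonzero differential $d^r$ with $r\ge2\ell-1$.
\end{enumerate}
\end{theoremA}

Thus, for the class of Smale spaces with $d_s+d_u\le w$, it is necessary to invert the primes $\ell\le w/2$, and sufficient to invert the primes $\ell\le w/2+1$.
We do not decide the one case that may remain.
For $\ell=2$ the examples give a free minimal Cantor $\Z^4$-system violating Matui's HK conjecture, and a $\Z^6$-system for which $H_0\to K_0$ is not injective; see \cite{Mat26} for these problems.

Let us indicate the relation to other work.
The paper \cite{PY25} presents $K^{\mathrm{top}}_\bullet(G)$ as a homotopy colimit and uses this for ample groupoids.
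It also announces an extension of the rational Chern character to non-ample groupoids by means of higher cosheaves, so the rational form of Theorem \ref{thm:B} is anticipated there.
For ample groupoids, a spectrum realizing groupoid homology was constructed by Li \cite{Li25}.
Our construction combines Moerdijk's embedding category \cite{Moe91,CM04} with an assembly map in the style of Davis and Lück \cite{DL98}, and the reduction to induced algebras follows \cite{PY1,BP}.
Vanishing of the homology of principal ample groupoids above the dynamic asymptotic dimension is due to \cite{BDGW23}.
Principal counterexamples to the HK conjecture were obtained from flat manifolds by Deeley \cite{Dee23} and Chaiser \cite{Cha25}.
The closest precedent for Theorem \ref{thm:C} is a four-dimensional cubical substitution with non-integral Chern character, found by Liu, Rosenberg, and Treviño \cite{LRT}.

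\medskip
Section \ref{sec:prelim} collects the results that we quote.
In Section \ref{sec:spectrum} we define $\bS(G)$ and compute its homology, and in Section \ref{sec:K} its $K$-homology.
Section \ref{sec:smale} contains the dynamical input, a finiteness and vanishing theorem for homology, followed by the proof of Theorem \ref{thm:A}.
The examples occupy Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoid homology}

Throughout, $G$ is a second countable, locally compact, Hausdorff, étale groupoid whose base $T$ has finite covering dimension.
We write $G^U=r^{-1}(U)$, and $G^{(p)}$ for the space of composable $p$-tuples.

The Alexander--Spanier sheaf $\cA^q$ of a locally compact metrizable space $V$ consists of the germs along the diagonal of arbitrary functions $V^{q+1}\to\Z$.
These sheaves form a c-soft resolution of $\Z$, and each global section is represented by a function on $V^{q+1}$ \cite{Bre97}.
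Let $\cA_c(V)$ be the complex of compactly supported sections.
It is covariant for local homeomorphisms, by summation over the fibers.

Let $\cB$ be the direct sum total complex of the groups $\cA^q_c(G^{(p)})$, placed in degree $p-q$.
Its homology is the Crainic--Moerdijk homology $H_\bullet(G,\Z)$.
Indeed, the definition in \cite{CM00} uses a bounded c-soft resolution, such as the truncation of $\cA$ in degree $\dim T$.
The inclusion of this truncation is a quasi-isomorphism for each $p\ge0$, and therefore on total complexes.

\subsection{Equivariant \texorpdfstring{$\KK$}{KK}-theory}

Let $\KK^G$ be the triangulated Kasparov category of separable $G$-C$^*$-algebras.
We write $G\ltimes A$ for the reduced crossed product, and $A_U=C_0(U)A$ for $U\subseteq T$ open.
For a $C_0(T)$-algebra $B$ put $\Ind B=C_0(G)\otimes_{C_0(T)}B$, where the tensor product is formed along $s$ and $G$ acts by left translation.

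\begin{theo}[Oyono-Oyono, appendix to \cite{Laf07}]\label{thm:zigzag}
Every morphism in $\KK^G$ is a finite composite of classes of equivariant $*$-homomorphisms and inverses of such classes.
\end{theo}

\begin{theo}[{\cite[Theorems B and C]{BP}}]\label{thm:BP}
Suppose that $G$ has torsion-free stabilizers.
There is a morphism $P\to C_0(T)$ in $\KK^G$ which becomes invertible in $\KK^T$, with $P$ in the localizing subcategory generated by the algebras $\Ind B$.
Moreover, there is an isomorphism $K_\bullet(G\ltimes P)\simeq K^{\mathrm{top}}_\bullet(G)$ which identifies the induced map to $K_\bullet(C^*_r(G))$ with the Baum--Connes assembly map.
\end{theo}

The generators in \cite{BP} are induced from local actions of finite subgroups of stabilizers, which are trivial under our hypothesis.
By Tu's theorem \cite{Tu99}, the assembly map is bijective if $G$ is amenable.

\subsection{Spectra}

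We work in the stable $\infty$-category $\Sp$ of spectra \cite{Lur17}, so colimits are homotopy colimits.
Chain complexes are regarded as Eilenberg--Mac Lane spectra.
Operator $K$-theory lifts to a functor $\bK$ from separable C$^*$-algebras to $\Sp$, with $\bK(\bC)=\KU$, which takes extensions to fiber sequences and preserves inductive limits; see \cite{LN18}.
The following facts are classical \cite{Ada69,Ada74}.
\begin{enumerate}
\item[(S1)] The Chern character identifies the rationalization of $\KU$ with $\bigoplus_k\Sigma^{2k}H\Q$.
In particular the Atiyah--Hirzebruch differentials for $\KU$ are torsion.
The first one, $d^3$, is induced by the integral operation $\beta\Sq^2$.
\item[(S2)] After localization at a prime $\ell$, the differential of length $r$ vanishes unless $r\equiv1 \bmod 2\ell-2$.
That of length $2\ell-1$ is a unit multiple of $\beta P^1$, where $P^1=\Sq^2$ for $\ell=2$.
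\item[(S3)] For $j>0$ the group $H_j(H\Z)$ is finite, and it has $\ell$-torsion only if $j\ge2\ell-2$.
\end{enumerate}

\subsection{Smale spaces}\label{sec:prelim-smale}

Our conventions are those of \cite{Put14,PY2}.
A Smale space is a compact metric space $X$ with a homeomorphism $\phi$ and a continuous bracket $[x,y]$, defined for $d(x,y)\le\ep_X$.
One requires
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \phi[x,y]=[\phi x,\phi y]
\]
whenever these make sense.
For some $\lambda<1$, the map $\phi$ contracts by $\lambda$ the distance of pairs with $[x,y]=y$ (local stable sets), and $\phi^{-1}$ does so for pairs with $[x,y]=x$ (local unstable sets).
Since $\phi$ is expansive, $X$ is finite dimensional \cite{Man79}, so $d_s$ and $d_u$ are finite.

Suppose that $(X,\phi)$ is non-wandering.
Take a finite invariant set of periodic points meeting every mixing component, and let $T$ be the union of their stable classes, with the inductive limit topology.
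Then $\dim T\le d_s$.
The groupoid $G=R^u(X,\phi)|_T$ is étale, principal, amenable, and Morita equivalent to $R^u(X,\phi)$ \cite{PS99}, and $\phi$ is an automorphism of it.

\begin{theo}[{\cite[Theorem A]{PY3}}]\label{thm:PY3}
In this setting, $H^s_k(X,\phi)\simeq H_k(G,\Z)$ for all $k\in\Z$.
\end{theo}

\section{The spectrum of an étale groupoid}\label{sec:spectrum}

\subsection{Continuous cohomology theories}

Let $\cC$ be the category of pointed compact metrizable spaces.
Call a functor $h\colon\cC^{\mathrm{op}}\to\Sp$ a \emph{continuous cohomology theory} if it inverts pointed homotopy equivalences, takes limits of inverse sequences to colimits, vanishes on a point, and takes cofiber sequences of finite polyhedra to fiber sequences.
Two examples are
\[
Y\mapsto\cA_c(Y\setminus\{*\}),\qquad Y\mapsto\bK(C_0(Y\setminus\{*\})),
\]
with values $H\Z$ and $\KU$ at $S^0$.
The next lemma is a form of the usual uniqueness theorem for Čech theories.

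\begin{lemm}\label{lem:cech}
There is a functor $c\colon\cC^{\mathrm{op}}\to\Sp$ such that every continuous cohomology theory $h$ is equivalent, as a functor, to $h(S^0)\wedge c(-)$.
If $\dim Y\le n$, then $\pi_k c(Y)=0$ for $k<-n$.
\end{lemm}

\begin{proof}
The $\infty$-category $\cC_\infty$ obtained by inverting homotopy equivalences has the usual mapping spaces $\Map_*(Y,Y')$ \cite[Proposition 1.3.4.7]{Lur17}.
The polyhedra span the full subcategory $\cS^{\mathrm{fin}}_*$ of finite pointed spaces.
For a contravariant functor $F$ from $\cS_*^{\mathrm{fin}}$ to $\Sp$, let $\hat F$ be its left Kan extension to $\cC_\infty^{\mathrm{op}}$.
Thus $\hat F(Y)$ is the colimit of $F$ weighted by $\Map_*(Y,-)$.

By Freudenthal's theorem, $Y$ is the limit of an inverse sequence of pointed finite polyhedra $Y_j$ with $\dim Y_j\le\dim Y$.
Any finite polyhedron $Z$ is an absolute neighborhood retract, so $\colim_j\Map_*(Y_j,Z)\simeq\Map_*(Y,Z)$.
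It follows that $\hat F(Y)\simeq\colim_jF(Y_j)$.
In particular, a continuous cohomology theory $h$ is the left Kan extension of its restriction to $\cS^{\mathrm{fin}}_*$.

This restriction takes finite colimits to limits.
Since $\cS^{\mathrm{fin}}_*$ is freely generated by $S^0$ as a pointed $\infty$-category with finite colimits, the restriction is equivalent to $h(S^0)\wedge F(-)$, where $F(Z)$ is the Spanier--Whitehead dual of $\Sigma^\infty Z$.
Put $c=\hat F$ for this $F$.
Smash products commute with colimits, which gives the first claim.
The second holds because $F(Y_j)$ has cells in degrees $\ge-n$.
\end{proof}

An open embedding $U\to V$ gives a collapse map $V^+\to U^+$ of one-point compactifications, and so a map $c(U^+)\to c(V^+)$.
For the two examples above, the corresponding map is extension by zero.

\subsection{The embedding category}

Let $\cE$ be the category whose objects are the open subsets of $T$, and whose morphisms $U\to V$ are the open bisections $\sigma\subseteq G$ with $s(\sigma)=U$ and $r(\sigma)\subseteq V$.
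Composition is the product of bisections.
Such a morphism defines an open embedding $U\to V$ and, by left translation, an open embedding $G^U\to G^V$ commuting with $s$.

\begin{defi}
We put $\bS(G)=\colim_{U\in\cE}c(U^+)$.
\end{defi}

By Lemma \ref{lem:cech}, the homotopy groups of $\bS(G)$ vanish below degree $-\dim T$, and
\begin{equation}\label{eq:smash}
H\Z\wedge\bS(G)\simeq\colim_{U\in\cE}\cA_c(U),\qquad \KU\wedge\bS(G)\simeq\colim_{U\in\cE}\bK(C_0(U)).
\end{equation}
Both colimits will be computed from the following lemma.

\begin{lemm}\label{lem:induced}
Let $Q$ be a functor to $\Sp$ from the category of open subsets of $G$ and open embeddings commuting with $s$.
Suppose that $Q(\emptyset)=0$, that $Q$ takes directed unions to colimits, and that $Q(W\cup W')$ is the pushout of $Q(W)$ and $Q(W')$ under $Q(W\cap W')$.
Then the composite
\[
Q(T)\to Q(G^T)\to\colim_{U\in\cE}Q(G^U)
\]
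is an equivalence.
\end{lemm}

\begin{proof}
Let $\cS$ be a family of open subsets of $G$ which is closed under passing to open subsets.
We claim that $\colim_{W\in\cS}Q(W)\simeq Q(\bigcup\cS)$.
This is clear if $\cS$ is generated by one set.
The nerve of a union of two such families is the union of their nerves, so the colimit over the union is a pushout.
The claim for finitely many generators follows by induction on their number, and the general case by taking a directed union.

Let $j$ be the inclusion into $\cE$ of the poset of open subsets of $T$.
The comma category $j/U$ is the poset of open bisections $\sigma\subseteq G^U$, and translation by $\sigma$ identifies $Q(s(\sigma))$ with $Q(\sigma)$.
These bisections cover $G^U$.
By the claim, the maps $Q(V)\to Q(G^V)$ exhibit $U\mapsto Q(G^U)$ as the left Kan extension of $V\mapsto Q(V)$ along $j$.
The two functors therefore have the same colimit, and $T$ is a terminal object of the poset.
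\end{proof}

\begin{prop}\label{prop:homology}
There is an isomorphism $H_\bullet(\bS(G))\simeq H_\bullet(G,\Z)$, natural for open embeddings of groupoids.
\end{prop}

\begin{proof}
For $W\subseteq G$ open, put
\[
Q_p(W)=\cA_c\bigl(\{(g_0,\dots,g_p)\in G^{(p+1)}\mid g_0\in W\}\bigr).
\]
As the sheaves $\cA^q$ are c-soft, $Q_p$ satisfies the hypotheses of Lemma \ref{lem:induced}.
The complexes $Q_\bullet(G^U)$ form a simplicial object, whose faces multiply adjacent entries or delete the last one.
It is augmented over $\cA_c(U)$ by $g_0\mapsto r(g_0)$, naturally in $U\in\cE$.
For each $U$, inserting a unit in front of $g_0$ is an extra degeneracy.
Hence \eqref{eq:smash} gives
\[
H\Z\wedge\bS(G)\simeq\colim_{[p]\in\Delta^{\mathrm{op}}}\ \colim_{U\in\cE}Q_p(G^U).
\]
Forgetting $g_0$ is invariant under left translation, so it defines a simplicial map $\colim_U Q_p(G^U)\to\cA_c(G^{(p)})$.
Its restriction to $Q_p(T)=\cA_c(G^{(p)})$ is the identity, so it is an equivalence by Lemma \ref{lem:induced}.
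Finally, the colimit of the simplicial complex $\cA_c(G^{(\bullet)})$ is its total complex $\cB$.
\end{proof}

\section{Comparison with \texorpdfstring{$K$}{K}-theory}\label{sec:K}

\subsection{The assembly map}

For a separable $G$-C$^*$-algebra $A$, the action makes $U\mapsto A_U$ a functor on $\cE$.
We put
\[
\bH(A)=\colim_{U\in\cE}\bK(A_U),
\]
so that $\bH(C_0(T))\simeq\KU\wedge\bS(G)$.
The inclusions of the algebras $A_U$ into $D=G\ltimes A$ are compatible with the morphisms of $\cE$ only up to conjugation.
We correct this with linking algebras.

Let $E_U$ be the right ideal $\overline{C_0(U)D}$, viewed as a Hilbert $D$-module.
It is the closure of the compactly supported sections of $r^*A$ over $G^U$.
A morphism $\sigma\colon U\to V$ defines a $D$-linear map $v_\sigma\colon E_U\to E_V$ by
\[
(v_\sigma f)(gh)=g\cdot f(h)\qquad(g\in\sigma,\ h\in G^{s(g)}),
\]
extended by zero.
It preserves inner products, and $v_\sigma v_\tau=v_{\sigma\tau}$.
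A linear map $v$ preserving inner products induces a $*$-homomorphism $\theta_{\xi,\eta}\mapsto\theta_{v\xi,v\eta}$ of compact operators, so $U\mapsto\cK(E_U\oplus D)$ is a functor on $\cE$.

For $a,b\in A_U$, left multiplication by $ab^*$ on $E_U$ is $\theta_{a,b}$, and $\theta_{v_\sigma a,v_\sigma b}$ is left multiplication by $\sigma\cdot(ab^*)$.
The two corners thus give natural transformations
\[
A_U\to\cK(E_U\oplus D)\leftarrow D,
\]
where $D$ is a constant functor.
The right arrow is the inclusion of a full corner, so $\bK$ inverts it.
Passing to the colimit, we obtain a map
\[
\mu_A\colon\bH(A)\to\bK(G\ltimes A),
\]
natural for equivariant $*$-homomorphisms and for automorphisms of $G$.
Since $E_T=D$, its restriction to the term $U=T$ is induced by the inclusion $A\subseteq G\ltimes A$.

\begin{lemm}\label{lem:KK}
Suppose that $x\in\KK^G(A,B)$ becomes invertible in $\KK^T$.
There is an isomorphism $\pi_\bullet\bH(A)\to\pi_\bullet\bH(B)$ which $\mu_A$ and $\mu_B$ intertwine with the map $K_\bullet(G\ltimes A)\to K_\bullet(G\ltimes B)$ induced by $x$.
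\end{lemm}

\begin{proof}
Write $x$ as in Theorem \ref{thm:zigzag}.
An equivariant homomorphism which is invertible in $\KK^G$ induces an equivalence of the $\cE$-diagrams $\bK((-)_U)$, and also of the spectra $\bK(G\ltimes-)$.
Inverting these equivalences, we get a map of diagrams $\bK(A_U)\to\bK(B_U)$ whose colimit is compatible with $\mu$.
For each $U$, it acts on homotopy groups by the restriction of $x$ to $\KK(A_U,B_U)$.
This restriction factors through $\KK^T$, so it is invertible.
\end{proof}

\begin{theo}\label{thm:assembly}
Suppose that $G$ has torsion-free stabilizers.
Then $\KU_\bullet(\bS(G))\simeq K^{\mathrm{top}}_\bullet(G)$, and $\mu_{C_0(T)}$ corresponds to the Baum--Connes assembly map.
\end{theo}

\begin{proof}
Consider the algebras $A$ for which $\mu_A$ is an equivalence.
By Lemma \ref{lem:KK}, this class is closed under isomorphism in $\KK^G$.
The functors $A\mapsto A_U$ and $A\mapsto G\ltimes A$ preserve suspensions, mapping cones, and countable direct sums.
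The class is therefore a localizing subcategory.

Let $A=\Ind B$, and put $Q(W)=\bK(C_0(W)\otimes_{C_0(T)}B)$, so that $\bK(A_U)=Q(G^U)$.
By Lemma \ref{lem:induced}, the clopen inclusion $T\subseteq G$ gives an equivalence $\bK(B)\to\bH(A)$.
Its composite with $\mu_A$ is induced by $B\subseteq G\ltimes\Ind B$.
This is the inclusion of a full corner, since the translation action on $G$ is free and each orbit meets $T$ exactly once.
Hence $\mu_A$ is an equivalence.

Consequently $\mu_P$ is an equivalence for the algebra $P$ of Theorem \ref{thm:BP}.
We conclude by applying Lemma \ref{lem:KK} to $P\to C_0(T)$.
\end{proof}

\subsection{Denominators}

The following is a standard consequence of the facts on spectra recalled above.

\begin{prop}\label{prop:denominators}
Let $E$ be a bounded below spectrum with $H_k(E)=0$ for $k\notin[a,b]$, and put $R=R_{b-a}$.
The rational Chern character lifts to an isomorphism $\KU_n(E)\otimes R\simeq\bigoplus_kH_{n+2k}(E)\otimes R$.
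\end{prop}

\begin{proof}
By the Hurewicz theorem $\pi_kE=0$ for $k<a$, so the homotopy of $\tau_{>n-a}\KU\wedge E$ lies in degrees $>n$.
The spectrum $\tau_{<n-b}\KU$ is a sequential colimit of finite extensions of spectra $\Sigma^qH\Z$ with $q<n-b$, so the homotopy of $\tau_{<n-b}\KU\wedge E$ lies in degrees $<n$.
Thus $\KU_n(E)\simeq\pi_n(F\wedge E)$ for $F=\tau_{[n-b,n-a]}\KU$.

By (S3) and the universal coefficient theorem, $H^j(HR;R)=0$ for $0<j\le b-a+1$.
Going up the Postnikov tower, we see that all $k$-invariants of the localization of $F$ at $R$ vanish.
This localization is therefore the sum of the spectra $\Sigma^qHR$ for even $q\in[n-b,n-a]$, which gives the isomorphism.
A rational splitting is determined by its effect on homotopy groups, so ours rationalizes to the Chern character.
\end{proof}

\section{Spectral sequence for general Smale spaces}\label{sec:smale}

Let $(X,\phi)$, $T$, and $G$ be as in Section \ref{sec:prelim-smale}.
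We view $G^{(p)}$ as the space of $(p+1)$-tuples of unstably equivalent points of $T$, and write $t$ for the action of $\phi^{-1}$ on $\cB$ and on the invariants of $G$.

\subsection{Homology at a fixed scale}

A \emph{grid} is a matrix $x=(x_{ij})_{0\le i\le p,\,0\le j\le q}$ of points of $T$, whose set of entries has diameter at most $\ep_X$, such that
\[
x_{ij}=[x_{ij'},x_{i'j}]\qquad\text{for all } i,i',j,j'.
\]
Diameters always refer to the metric of $X$.
The rows of a grid lie in local stable sets, and its columns lie in local unstable sets.
In particular, the columns are points of $G^{(p)}$.

A \emph{chart} is a subset $[Y,Z]\simeq Y\times Z$ of $X$, where $Y$ and $Z$ are compact subsets of the local unstable and stable sets of a point.
We take charts so small that they and their images under $\phi^{\pm1}$ have diameter at most $\ep_X$, and that $[[y,z],[y',z']]=[y,z']$.
The grids in a chart are exactly the matrices $([y_i,z_j])_{ij}$ with $y_i\in Y_0=Y\cap T$ and $z_j\in Z$.
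Each plaque $[y,Z]$ with $y\in Y_0$ is compact in $T$, and a compact subset of $T$ meets only finitely many of them.

Fix $\rho>0$ such that every ball of radius $4\rho$ lies in a chart.
By uniform continuity of the bracket, there is $\gamma\in(0,\rho)$ such that any grid having a row and a column of diameter at most $\gamma$ has diameter less than $\rho$.

Let $0<\ep,\delta\le\gamma$.
Call a grid \emph{$(\ep,\delta)$-admissible} if some column has diameter at most $\ep$ and some row has diameter at most $\delta$.
Let $C_p^q(\ep,\delta)$ be the group of integer valued functions on grids of size $(p+1)\times(q+1)$ which are supported on admissible grids with entries in some compact subset of $T$.
For an admissible grid $x$ with $p+1$ rows, put
\begin{equation}\label{eq:boundary}
(\partial f)(x)=\sum_i(-1)^i\sum_{x'\colon \mathrm r_i(x')=x}f(x')+(-1)^p\sum_j(-1)^jf(\mathrm c_j(x)),
\end{equation}
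where $\mathrm r_i$ deletes the $i$-th row and $\mathrm c_j$ deletes the $j$-th column.

The grids $x'$ occurring on the right are those from which $x$ arises by deleting a row or inserting a column.
If such an $x'$ has a column of diameter at most $\ep$, so does $x$.
If $x$ has a row of diameter at most $\delta$, so does $x'$.
It follows that \eqref{eq:boundary} is valid for \emph{every} grid $x$ with a row of diameter at most $\delta$, both sides being zero when $x$ is not admissible.

In a chart, \eqref{eq:boundary} is the differential of
\begin{equation}\label{eq:chart}
\cD=C_\bullet(Y_0)\otimes\Hom(C_\bullet(Z),\Z),
\end{equation}
where $C_p(S)$ is the free abelian group on $S^{p+1}$ with the usual boundary.
Hence the sums are finite and $\partial^2=0$.
Let $C(\ep,\delta)$ be the direct sum total complex, graded by $p-q$.
For $\ep\le\ep'$ and $\delta\ge\delta'$, restriction to the $(\ep',\delta')$-admissible grids is a chain map $C(\ep,\delta)\to C(\ep',\delta')$, which we call a \emph{transition map}.

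\begin{lemm}\label{lem:scale}
There are chain maps $\chi\colon C(\ep,\delta)\to\cB$, compatible with the transition maps, with the following property.
Given $\ep$, $\delta$, and $\xi\in H_k(G,\Z)$, the class $t^n\xi$ lies in $\chi_*H_k(C(\ep,\delta))$ for all sufficiently large $n$.
\end{lemm}

\begin{proof}
Let $S_p\subseteq G^{(p)}$ be the set of one-column grids of diameter at most $\ep$.
For $K\subseteq T$ compact, $S_p\cap K^{p+1}$ is compact in $G^{(p)}$.
A point $u=(u_i)_i\in S_p$ has the basic neighborhoods $\{([u_i,z])_i\mid z\in V\}$, where $V$ is a small neighborhood of $u_0$ in $T$.
This has two consequences.
\begin{enumerate}
\item[(a)] Points of $G^{(p)}$ close enough to $u$ are the columns of a grid, whose rows are as short as we like.
\item[(b)] If a sequence of grids of fixed size has a column converging to $u$ and a row with diameter tending to $0$, then all columns converge to $u$.
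\end{enumerate}

Let $f\in C^q_p(\ep,\delta)$ be supported on grids with entries in $K$.
Regard it as a function on $(G^{(p)})^{q+1}$, equal to zero on matrices which are not grids, and let $\chi(f)$ be its germ along the diagonal.
This is supported in $S_p\cap K^{p+1}$.
By (a), $\chi$ is compatible with the transition maps, and takes the second sum in \eqref{eq:boundary} to the Alexander--Spanier coboundary.
It takes the first sum to the groupoid boundary.
Indeed, a point $v\in G^{(p-1)}$ has finitely many preimages in $S_p\cap K^{p+1}$ under the $i$-th face map.
When the columns of $x$ are close enough to $v$, compactness and (b) show that any $x'$ with $\mathrm r_i(x')=x$ and $f(x')\ne0$ has all its columns on the local sheet through one of these preimages.

Next, define $\Phi\colon C(\ep,\lambda\delta)\to C(\ep,\delta)$ by $(\Phi f)(x)=f(\phi x)$ for $(\ep,\delta)$-admissible $x$.
The map $\phi$ contracts rows by $\lambda$, and $\phi^{-1}$ contracts columns.
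Thus \eqref{eq:boundary} is valid for $f$ at $\phi x$, and its nonzero terms correspond under $\phi$ to those for $\Phi f$ at $x$.
So $\Phi$ is a chain map, and $\chi\Phi=t\chi$.

Now represent $\xi$ by a cycle $b$ of $\cB$.
For some $n_0$, each component of $t^{n_0}b$ has compact support in the interior of the corresponding $S_p$.
We can represent it by a function which vanishes unless all its arguments lie in a compact subset of $S_p$.
Restricting to admissible grids gives $f\in C(\ep,\delta)$ with $\chi(f)=t^{n_0}b$, so that $\chi(\partial f)=0$.

We claim that $\partial f$ vanishes on all grids with a sufficiently short row.
Otherwise, compactness would give a sequence of grids as in (b) on which $\partial f\neq0$, and $\chi(\partial f)$ would have a nonzero germ at the limit.
Hence, for all large $n$, the image $f_n$ of $f$ in $C(\ep,\lambda^n\delta)$ is a cycle.
Then $\Phi^nf_n$ is a cycle of $C(\ep,\delta)$ which $\chi$ maps to $t^{n+n_0}b$.
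\end{proof}

\subsection{Finiteness and vanishing}

The next proposition is the main technical step.
Its passage from local to global follows the pattern of Wilder's finiteness theorem in sheaf cohomology; see \cite[Section II.17]{Bre97}.

\begin{prop}\label{prop:finite}
There is a transition map $C(\ep,\delta)\to C(\ep',\delta')$ whose image on $H_k$ is finitely generated for all $k$, and zero for $k>d_u$.
\end{prop}

\begin{proof}
Let us call a chain map \emph{small} if it has these two properties.
Cover $X$ by balls $B(o_a,\rho)$, $1\le a\le m$, and choose a chart containing each $B(o_a,4\rho)$.
For $0\le\nu\le m$ put
\[
W_a^\nu=B(o_a,(2+\nu/m)\rho),\qquad\delta_\nu=\gamma/(\nu+1).
\]
We will choose $\ep_0<\dots<\ep_m=\gamma$ by descending induction, and write $C^{(\nu)}=C(\ep_\nu,\delta_\nu)$.
Let $F_a^\nu\subseteq C^{(\nu)}$ consist of the functions supported on grids having a column inside one of $W_1^\nu,\dots,W^\nu_a$.
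This is a filtration by subcomplexes, with $F^\nu_0=0$ and $F^\nu_m=C^{(\nu)}$, and the transition maps preserve it.

\emph{Step 1: the graded pieces.}
Fix $a$, let $[Y,Z]$ be its chart, and let $\cD$ be the complex \eqref{eq:chart}.
Consider two sets of grids in this chart:
\begin{itemize}
\item $\cU_\nu$ consists of those with a column of diameter at most $\ep_\nu$ and with a column inside $W^\nu_a$;
\item $\cV_\nu$ consists of those whose rows all have diameter greater than $\delta_\nu$, together with those having a column inside $W^\nu_{a'}$ for some $a'<a$.
\end{itemize}
Both sets are stable under deleting a row and inserting a column.
The elements of $\cD$ supported on them therefore form subcomplexes, and
\[
F^\nu_a/F^\nu_{a-1}=\cD(\cU_\nu)/\cD(\cU_\nu\cap\cV_\nu).
\]
The transition maps are induced by the identity of $\cD$.

\emph{Step 2: given $\ep_{\nu+1}$, the map $F^\nu_a/F^\nu_{a-1}\to F^{\nu+1}_a/F^{\nu+1}_{a-1}$ is small if $\ep_\nu$ is small enough.}
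Choose $\zeta>0$ with
\begin{equation}\label{eq:zeta}
\zeta\le\rho/m,\qquad 2\zeta\le\delta_\nu-\delta_{\nu+1},\qquad4\zeta\le\ep_{\nu+1}.
\end{equation}
Choose $\eta>0$ such that $d(y,y')\le\eta$ and $d(z,z')\le\eta$ imply $d([y,z],[y',z'])\le\zeta$ in the chart.
Let $\kappa\colon Z\to Z$ be a map with finite image which moves points by at most $\eta$.

As $\dim Y\le d_u$, there is a finite closed cover of $Y$ with mesh at most $\eta$ and multiplicity at most $d_u+1$.
Order its members, and choose a point of $Y_0$ in each member meeting $Y_0$.
Let $\pi\colon Y_0\to Y_0$ send $y$ to the chosen point of the first member containing $y$.
By compactness, every sufficiently small subset of $Y$ meets at most $d_u+1$ members.
So, for any small enough $\ep_\nu\le\ep_{\nu+1}/2$, the map $\pi$ takes at most $d_u+1$ values on $y_0,\dots,y_p$ whenever $([y_i,z_j])_{ij}$ belongs to $\cU_\nu$.

Fix a total order on $\pi(Y_0)$.
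Let $\theta(y_0,\dots,y_p)$ be zero if $(\pi y_0,\dots,\pi y_p)$ has a repeated entry, and otherwise its increasing rearrangement multiplied by the sign of the permutation.
This is a chain endomorphism of $C_\bullet(Y_0)$.
By the acyclic carrier theorem, it is homotopic to the identity by a homotopy taking $(y_0,\dots,y_p)$ into $C_\bullet(\{y_i,\pi y_i\}_i)$.
In the same way, $\kappa_*$ is homotopic to the identity of $C_\bullet(Z)$ by a homotopy taking $(z_0,\dots,z_q)$ into $C_\bullet(\{z_j,\kappa z_j\}_j)$.
Together they give a homotopy $h$ between $\theta\otimes\kappa^*$ and the identity of $\cD$.

Suppose that $x'=([y_i',z_j'])$ is in the support of $hf$ or of $(\theta\otimes\kappa^*)f$.
Then there is $x=([y_i,z_j])$ in the support of $f$ such that each $y'_i$ is within $\eta$ of some $y_{i'}$, and each $z_j$ is within $\eta$ of some $z'_{j'}$.
Hence, for each column of $x$, some column of $x'$ lies in its closed $\zeta$-neighborhood.
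Likewise, for each row of $x'$, some row of $x$ lies in its closed $\zeta$-neighborhood.
By \eqref{eq:zeta}, $x\in\cU_\nu$ implies $x'\in\cU_{\nu+1}$, and $x\in\cV_\nu$ implies $x'\in\cV_{\nu+1}$.

Thus the transition map on the graded pieces is homotopic to the map induced by $\theta\otimes\kappa^*$.
The latter takes $\cD(\cU_\nu)$ into
\[
\bigoplus_{p\le d_u,\ q\ge0}C_p(\pi(Y_0))\otimes\kappa^*\Hom(C_q(Z),\Z).
\]
This group is finitely generated in each degree $p-q$, and vanishes in degrees above $d_u$.
That proves Step 2, and we fix $\ep_\nu$ which works for all $a$.

\emph{Step 3: the map $F^\nu_a\to F_a^{\nu+a}$ is small whenever $\nu+a\le m$.}
We argue by induction on $a$, the case $a=0$ being trivial.
Let $J$ be the kernel of $H_k(F^\nu_a)\to H_k(F^{\nu+1}_a/F^{\nu+1}_{a-1})$.
By Step 2, $H_k(F_a^\nu)/J$ is finitely generated, and zero for $k>d_u$.
The image of $J$ in $H_k(F_a^{\nu+1})$ comes from $H_k(F^{\nu+1}_{a-1})$.
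Its image in $H_k(F^{\nu+a}_a)$ is therefore a subquotient of the image of $H_k(F^{\nu+1}_{a-1})\to H_k(F^{\nu+a}_{a-1})$, to which the induction hypothesis applies.

Taking $\nu=0$ and $a=m$ proves the proposition.
\end{proof}

Call a $\Z[t,t^{-1}]$-module \emph{stationary} if it is finitely generated and annihilated by a monic polynomial in $\Z[t]$.
Since $\Z[t,t^{-1}]$ is noetherian, this property passes to subquotients and extensions.

\begin{theo}\label{thm:range}
The modules $H_k(G,\Z)$ are stationary, and they vanish unless $-d_s\le k\le d_u$.
\end{theo}

\begin{proof}
The lower bound follows from Proposition \ref{prop:homology}, since $\bS(G)$ has no homotopy below degree $-d_s$.
Take $(\ep,\delta)$ from Proposition \ref{prop:finite}, and put $M=\chi_*H_k(C(\ep,\delta))$.
As $\chi$ factors through the transition map, $M$ is a finitely generated group, and $M=0$ for $k>d_u$.
By Lemma \ref{lem:scale}, each class is carried into $M$ by all large powers of the automorphism $t$.
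This gives the upper bound.
It also shows that $M'=\sum_{n\ge0}t^nM$ is a finitely generated group, with $tM'\subseteq M'$ and $H_k(G,\Z)=\bigcup_nt^{-n}M'$.
By the Cayley--Hamilton theorem, a monic polynomial annihilates $M'$, and hence $H_k(G,\Z)$.
\end{proof}

\subsection{The main theorem}

Put $\bS^s(X,\phi)=\bS(G)$.
Up to equivalence, this does not depend on the periodic points defining $T$.
Indeed, enlarging their set induces a map of bounded below spectra, which is an isomorphism on homology by Proposition \ref{prop:homology} and Morita invariance \cite{CM00}.

\begin{theo}\label{thm:main}
For every non-wandering Smale space $(X,\phi)$, we have
\[
H_\bullet(\bS^s(X,\phi))\simeq H^s_\bullet(X,\phi),\qquad
\KU_\bullet(\bS^s(X,\phi))\simeq K_\bullet(C^*(R^u(X,\phi))),
\]
and the assertions of Theorem {\normalfont\ref{thm:A}} hold.
The differential $d^3$ is induced by $\beta\Sq^2$.
\end{theo}

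\begin{proof}
The first isomorphism combines Proposition \ref{prop:homology} and Theorem \ref{thm:PY3}.
Since $G$ is principal and amenable, $\mu_{C_0(T)}$ is an equivalence by Theorem \ref{thm:assembly} and Tu's theorem.
Morita invariance of $K$-theory gives the second isomorphism.

For (1), take the Atiyah--Hirzebruch spectral sequence of $\bS(G)$.
It converges because $\bS(G)$ is bounded below, and $d^2=0$ because the odd rows vanish.
Its other properties follow from Theorem \ref{thm:range} and (S1).
Assertion (2) is Proposition \ref{prop:denominators} for the interval $[-d_s,d_u]$.

For (3), note that $\phi$ acts on $\bS(G)$, compatibly with $\mu_{C_0(T)}$ and Proposition \ref{prop:homology}.
Thus $K=K_i(C^*_r(G))$ has a finite filtration by submodules whose quotients are subquotients of the modules $H_p(G,\Z)$.
Hence $K$ is stationary.
A finite set of generators spans a $\Z[t]$-submodule $M$ which is finitely generated over $\Z$, and $K$ is the increasing union of the groups $t^{-n}M$.
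Their torsion subgroups all have the same finite order, so the torsion subgroup of $K$ is finite, and is therefore a direct summand.
The quotient is the inductive limit of the free group $M/\mathrm{torsion}$ under $t$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tilings modeled on a finite complex}

Let $L$ be a finite connected simplicial complex with at least one edge, and let $N\ge1$.
Distances in $\R^N$ are taken in the supremum norm.
Call a labeling of $\Z^N$ by vertices of $L$ \emph{legal} if the labels on each unit cube span a simplex.
A \emph{tile} is a unit cube whose corners are labeled in this way.

For each vertex $v$ there is a legal labeling $\Pi_v$ which equals $v$ outside a finite set and contains a copy of every tile.
To include one tile, choose an edge path $v_1,\dots,v_k=v$ starting at one of its labels, and give the sites at distance $j\ge1$ from the tile the label $v_{\min(j,k)}$.
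Then do this for all tiles, placed far apart.
After translation, we may assume that these copies, and all sites where $\Pi_v\ne v$, lie in $\{2,\dots,h-1\}^N$, with $h$ independent of $v$.
Put $m=2h+1$, and define
\[
\omega(x)(mz+y)=\Pi_{x(z)}(y)\qquad(z\in\Z^N,\ y\in\{-h,\dots,h\}^N).
\]
If $x$ is legal, so is $\omega(x)$: each of its unit cubes either is part of some $\Pi_v$, or carries only labels from one unit cube of $x$.
For a face $e$ of the unit grid, we have:
\begin{enumerate}
\item[(i)] the labels of $\omega(x)$ within distance $1$ of $me$ depend only on the labels of $x$ on $e$;
\item[(ii)] if $\dim e<N$, the labels of $\omega(x)$ on $me$ are among those of $x$ on $e$.
\end{enumerate}
Thus $\omega$ is a primitive tile substitution of finite local complexity.
Let $\Omega$ be its tiling space.

No tiling in $\Omega$ has a period $u\ne0$.
Such a period would belong to $\Z^N$.
Choose a corner $o$ of $[0,1]^N$ from which $u$ points into the closed cube, and two tiles which differ exactly at $o$.
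Their images under $\omega^n$ both occur in the tiling.
They differ at $m^no$, and agree at distance greater than $m^n/2$ from it.
For large $n$, the latter region contains a site $m^no+ku$ with $k\in\Z$, which contradicts periodicity.

By \cite{Sol98}, $\omega$ is therefore injective on $\Omega$.
By \cite{AP98}, $(\Omega,\omega)$ is a mixing Smale space with $d_s=0$, $d_u=N$, and $R^u(\Omega,\omega)\simeq\R^N\ltimes\Omega$.
Connes's Thom isomorphism and \cite[Section 4]{PY2} give
\begin{equation}\label{eq:tiling}
K_i(C^*(R^u(\Omega,\omega)))\simeq K^{i+N}(\Omega),\qquad H^s_k(\Omega,\omega)\simeq\check H^{N-k}(\Omega).
\end{equation}

\begin{prop}\label{prop:model}
There are a finite $N$-dimensional cell complex $B$, and maps $g\colon B\to B$ and $f=(f_1,f_2)\colon B\to\bT^N\times L$, such that:
\begin{enumerate}
\item $\Omega\simeq\varprojlim(B,g)$;
\item for $k\le N$, $f^*$ is an isomorphism between the torsion subgroups of $H^k(\bT^N\times L)$ and $H^k(B)$;
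\item $g^*f_2^*\alpha=f_2^*\alpha$ for every torsion class $\alpha\in H^k(L)$ with $k\le N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ have one cell for each translation class of labeled faces of tiles, with the evident attaching maps.
By (i), $\omega$ induces a map $g\colon B\to B$.
Recording the face which contains the origin, and the position of the origin in it, gives a continuous surjection $\pi\colon\Omega\to B$ with $\pi\omega=g\pi$.
As in \cite{AP98}, the map $x\mapsto(\pi\omega^{-n}x)_n$ is onto $\varprojlim(B,g)$ by compactness.
It is injective, because by (i) the point $\pi\omega^{-n}x$ determines $x$ on $(-m^{n-1},m^{n-1})^N$.
This proves (1).

Let $f_1$ forget the labels, and let $f_2$ interpolate them multilinearly in the simplex that they span.
The definitions of $B$ and $f$ make sense for any finite simplicial complex $L$.
We claim that the mapping cone of the chain map $f_*$ has no homology in degrees $\le N$.

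First let $L$ be a simplex with vertex set $S$, and fix $v_0\in S$.
The cellular chains of $B$ lying over a face $e$ of the grid form a tensor product of copies of $\Z S$, one for each vertex of $e$.
Passing to a facet applies the augmentation to the discarded factors.
Use the basis of $\Z S$ consisting of $v_0$ and the differences $v-v_0$.
We get a basis of the chain complex, indexed by the translation classes of triples: a face $e$, a set $J$ of vertices of $e$, and a map $J\to S\setminus\{v_0\}$.
The boundary is the signed sum over those facets of $e$ which contain $J$.
The triples with $J=\emptyset$ span a copy of the cellular complex of $\bT^N$, and $f_{1*}$ is the projection to it.
Each nonempty labeled set $J$, up to translation, contributes a direct summand spanned by the faces containing $J$.
These faces make up the open star of the smallest one, which is an open $N$-dimensional box.
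This summand thus has homology only in degree $N$, and the claim holds for a simplex.

The assignment $L\mapsto B$ preserves unions and intersections of subcomplexes.
The general claim follows from the Mayer--Vietoris sequence, by induction on the number of simplices.

Thus $f_*$ is an isomorphism on $H_k$ for $k<N$.
By (ii), both $f_2g$ and $f_2$ send each cell of dimension less than $N$ into the simplex spanned by its labels.
They are therefore homotopic on the $(N-1)$-skeleton, and agree on $H_k(B)$ for $k<N$.
For a finite complex, the torsion subgroup of $H^k$ is naturally $\Ext(H_{k-1},\Z)$.
This gives (2) and (3).
\end{proof}

By continuity, $\check H^\bullet(\Omega)$ and $K^\bullet(\Omega)$ are the inductive limits of $H^\bullet(B)$ and $K^\bullet(B)$ under $g^*$.
Below, $N$ is even, and we write $\iota\colon H^N(B)\to K^0(B)$ for the edge map of the Atiyah--Hirzebruch spectral sequence.

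\subsection{A nontrivial extension}

Let $\ell$ be a prime, put $N=2\ell$, and let $L$ be homotopy equivalent to the $2\ell$-skeleton of the infinite lens space $B(\Z/\ell)$.

\begin{prop}\label{prop:extension}
For these choices, $\ell$ annihilates the torsion of $H^s_\bullet(\Omega,\omega)$, while $K_0(C^*(R^u(\Omega,\omega)))$ has an element of order $\ell^2$.
\end{prop}

\begin{proof}
We have $H^\bullet(L)=\Z[y]/(\ell y,y^{\ell+1})$, where $y$ is the first Chern class of a line bundle $\xi$ with $\xi^{\otimes\ell}$ trivial.
The first assertion follows from Proposition \ref{prop:model} and \eqref{eq:tiling}.
That proposition also shows that $f_2^*y^\ell$ has order $\ell$ and is fixed by $g^*$.

By (S2), the only $\ell$-local differential which can reach $H^{2\ell}(B)$ starts at $H^1(B)$.
It vanishes, since classes of degree one are pulled back from the circle.
So $\iota(f_2^*y^\ell)$ also has order $\ell$ and is fixed by $g^*$.

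Put $z=[f_2^*\xi]-1\in K^0(B)$.
By multiplicativity of the skeletal filtration, $z^\ell=\iota(f_2^*y^\ell)$ and $z^{\ell+1}=0$.
The relation $(1+z)^\ell=1$ has the form $\ell z(1+zu)=-z^\ell$ with $u\in\Z[z]$.
Multiplying by the inverse of $1+zu$ gives $\ell z=-z^\ell$.
Hence the image of $z$ in $K^0(\Omega)$ has order $\ell^2$.
\end{proof}

\subsection{A long differential}

The group $\pi_{2\ell}(S^3)$ contains an element of order $\ell$ detected by $P^1$, namely $\alpha_1$ for odd $\ell$ and the suspended Hopf map for $\ell=2$.
Extend it to a map $S^{2\ell}\cup_\ell e^{2\ell+1}\to S^3$.
Let $L$ be homotopy equivalent to the mapping cone, and put $N=2\ell+2$.

\begin{prop}\label{prop:differential}
For these choices, $H^s_0(\Omega,\omega)$ has an element of order $\ell$, while $K_\bullet(C^*(R^u(\Omega,\omega)))$ is torsion-free.
The spectral sequence of Theorem {\normalfont\ref{thm:A}} has $d^r\neq0$ for some $r\ge2\ell-1$.
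\end{prop}

\begin{proof}
The nonzero reduced cohomology groups of $L$ are $H^3(L)=\Z x$ and $H^N(L)\simeq\Z/\ell$, the latter generated by $\alpha=\beta P^1x$.
By Proposition \ref{prop:model}, the torsion subgroup of $H^\bullet(B)$ is cyclic of order $\ell$, generated by the $g^*$-invariant class $f_2^*\alpha\in H^N(B)$.
This gives an element of order $\ell$ in $\check H^N(\Omega)\simeq H^s_0(\Omega,\omega)$.

By (S2), $\alpha$ is killed in the Atiyah--Hirzebruch spectral sequence of $L$.
By naturality, $f_2^*\alpha$ is killed in that of $B$.
The differentials for $B$ are torsion, so by induction on the sheet, only those with target in degree $N$ can be nonzero.
The $E_\infty$-sheet thus consists of subgroups of the torsion-free groups $H^k(B)$ for $k<N$, and of $H^N(B)/\mathrm{torsion}$.
Hence $K^\bullet(B)$ is torsion-free, and so is $K^\bullet(\Omega)$.

In the spectral sequence of Theorem \ref{thm:A}, the group $E^\infty_{00}$ is a quotient of $H^s_0(\Omega,\omega)$ and a subgroup of $K_0$, because $d_s=0$.
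The element of order $\ell$ must therefore be killed by a differential, also after localization at $\ell$.
By (S2), this requires $r\ge2\ell-1$.
\end{proof}

\begin{rema}
The tilings with vertices in $\Z^N$ form a Cantor set $\Xi$, on which $\Z^N$ acts freely and minimally.
The groupoid $\Z^N\ltimes\Xi$ is Morita equivalent to $R^u(\Omega,\omega)$, so it has the same homology and $K$-theory.
For $\ell=2$ this gives the $\Z^4$- and $\Z^6$-systems mentioned in the introduction.
Since the failure of degeneration in Proposition \ref{prop:differential} is visible from the groups alone, it also occurs in the spectral sequences of \cite{PY1,PY2}.
\end{rema}

\end{document}
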